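\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\ld}{\overleftarrow{d}}
\newcommand{\PneNP}{\mathrm{P}\neq\mathrm{NP}}
\DeclareMathOperator{\opt}{opt}

\title{Approximation thresholds for convex objectives\\ over acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the sum of a fixed non-negative discrete convex function $\varphi$ of the indegrees can be minimized over the acyclic orientations of a multigraph.
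Borsik and Madarasi proved that this problem is either solvable in linear time or APX-hard.
For every $\varphi$ that is non-decreasing or bounded away from zero, we refine their dichotomy to a trichotomy.
Assuming $\PneNP$, a constant-factor approximation exists if and only if $\varphi(2z)\leq\kappa\varphi(z)$ for some constant $\kappa$ and all $z\geq2$.
For non-decreasing $\varphi$, we determine the best possible ratio up to a factor logarithmic in that ratio, and up to an absolute constant if $\varphi$ is log-concave.
All upper bounds are attained by the smallest-last algorithm, which does not depend on $\varphi$.
In particular, the best ratio for the $p$-power sum is $\Theta(2^p/p)$.
The previous bounds were a $2^p$-approximation and hardness within $2^{p^{1-\varepsilon}}$, the latter only for $p$ given in the input.
For the sum of squares, the worst-case ratio of the smallest-last algorithm lies between $\frac43$ and $2$, which answers two questions of Borsik and Madarasi.
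\end{abstract}

\section{Introduction}
This paper concerns the approximability of the following problem.
The function $\varphi:\Z_+\to\R_+$ is fixed and \emph{discrete convex}, that is, its increments $\varphi(z+1)-\varphi(z)$ are non-decreasing.

\begin{problem}[minimum $\varphi$-sum acyclic orientation]\label{prob}
Given a loop-free multigraph $G=(V,E)$, minimize $\sum_{v\in V}\varphi(\varrho(v))$ over its acyclic orientations, where $\varrho(v)$ is the indegree of $v$.
\end{problem}

Passing to a topological order turns indegrees into left-degrees, so we work with vertex orders throughout.

The main theorem of Borsik and Madarasi~\cite[Theorem~3.2]{BM} gives a dichotomy for Problem~\ref{prob}.
The problem is solvable in linear time if $\varphi(z)=az+b$ for all $z\geq1$, and for every other $\varphi$ it is APX-hard on connected simple graphs.
This leaves open which of the hard objectives admit a constant-factor approximation, and how large the factor must be.

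\paragraph{Motivation}
When directed cycles are allowed, one orientation is optimal for all convex $\varphi$ at once~\cite{FM}.
This fails for acyclic orientations~\cite{BM}.
One can still ask for a single vertex order that is, for many objectives, nearly as good in the worst case as any polynomial-time algorithm designed for one of them.
We show that the \emph{smallest-last order}~\cite{MB} has this property.
It is built from right to left, in linear time, by repeatedly deleting a vertex of minimum degree.

\paragraph{Our contribution}
Our first result, Theorem~\ref{thm:trichotomy}, splits the hard side of the dichotomy for every $\varphi$ that is non-decreasing or bounded away from zero.
If there is a constant $\kappa$ such that
\begin{equation}\label{eq:doubling}
\varphi(2z)\leq\kappa\varphi(z)\qquad\text{for every integer }z\geq2,
\end{equation}
then the problem is APX-complete.
Otherwise it is NP-hard to approximate within every constant factor, even on connected simple graphs.

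Our second result, Theorem~\ref{thm:threshold}, locates the best ratio.
For non-decreasing $\varphi$ with $\varphi(2)>0$, put
\[
\Gamma(\varphi)=\sup_{k\geq2}\frac{\varphi(1)+\varphi(2)+\dots+\varphi(2k-1)}{(2k-1)\,\varphi(k)}.
\]
Convexity gives $\Gamma\geq1$.
Every smallest-last order is $13\Gamma$-approximate.
If $\PneNP$, then every polynomial-time algorithm has ratio $\Omega(\Gamma/\log(2\Gamma))$, and ratio $\Omega(\Gamma)$ when $\varphi$ is log-concave.
The implied constants do not depend on $\varphi$.

Our third result, Theorem~\ref{thm:power}, treats $\varphi(z)=z^p$.
The table compares it with~\cite{BM}; here $c_0>0$ is an absolute constant.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
& \cite{BM} & this paper\\ \hline
approximation ratio & $2^p$ & $\min\{2^{p-1},\,3\cdot2^p/(p-1)\}$\\ \hline
hardness, multigraphs & APX-hard for fixed $p$; & $c_02^p/p$ for fixed $p$\\ \cline{1-1}\cline{3-3}
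hardness, simple graphs & $2^{p^{1-\varepsilon}}$ for $p$ in the input & $c_02^p/p^2$ for fixed $p$\\ \hline
\end{tabular}
\end{center}
For $p=2$, Borsik and Madarasi asked whether the smallest-last algorithm has a constant ratio, and whether its ratio on simple graphs is $\frac97$.
Theorems~\ref{thm:power} and~\ref{thm:greedyLower} show that the answers are yes and no, respectively.

\paragraph{Applications}
The number of forbidden subpaths in up-down routing is the $\varphi$-sum for $\varphi(z)=\binom z2$; see~\cite{BM}.
The approximation framework of~\cite{BM} does not cover this function, because it compares with the best unconstrained orientation, which has cost $0$ on a cycle.
Since $\Gamma(\varphi)=\frac43$, we obtain a constant-factor approximation.
In contrast, $\binom z3$ and $2^z$ violate~\eqref{eq:doubling}.

The sum of squares is the running time of a standard triangle-listing algorithm, and L\'ecuyer et al.~\cite{LJMT} proved that minimizing it is NP-hard.
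The smallest-last order is within a factor of $2$ of the best order for this cost.

\paragraph{Related work}
Egalitarian acyclic orientations were introduced by Borradaile et al.~\cite{Bor}.
Minimum-degree deletion approximates the densest subgraph~\cite{Cha} and the locally dense decomposition~\cite{Tat} within a factor of $2$.
The degree count behind these results is the starting point of Lemma~\ref{lem:count}.
A comparison with unconstrained orientations cannot give $O(2^p/p)$, however: on a triangle, the two optima are $3$ and $2^p+1$.

Simulating monotone circuits by low-degree deletions is a known technique.
Anderson and Mayr~\cite{AM} used it to show that approximating the degeneracy within a factor less than $2$ is P-complete, and it also underlies the $2^{p^{1-\varepsilon}}$ bound in~\cite{BM}.
The function $\varphi(z)=[z-k]^+$ with $k\geq2$ expresses edge deletion to degeneracy $k$, for which super-constant hardness was known~\cite{Dem}.

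Our intermediate problem is a form of Target Set Selection, whose inapproximability was proved by Chen~\cite{Chen}.
We need more than a large ratio: negative instances must require a fixed fraction of all nodes.
For Directed Feedback Vertex Set, Svensson~\cite{Sve} proved a gap of this kind under the Unique Games Conjecture, and NP-hardness within every constant factor was recently announced~\cite{OAI}.
We use neither result.
Our gap comes from the PCP theorem and a Cartesian power, with expanders reducing the degrees in the spirit of Papadimitriou and Yannakakis~\cite{PY}.

\paragraph{Notation}
Graphs have no loops, and parallel edges are counted with multiplicity.
For $S\subseteq V$, let $e(S)$ be the number of edges induced by $S$.
The \emph{left-degree} $\ld_\sigma(v)$ is the number of edges joining $v$ to earlier vertices in the order $\sigma$.
An order is \emph{$k$-bounded} if all left-degrees are at most $k$.
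We often describe an order by deleting its vertices from right to left, so that the left-degree of a vertex is its degree at deletion.
We write $F_\varphi(\sigma)=\sum_{v}\varphi(\ld_\sigma(v))$, $\opt_\varphi(G)=\min_\sigma F_\varphi(\sigma)$, and $[x]^+=\max\{x,0\}$.
For $C\geq1$, a \emph{$C$-approximation} is a deterministic polynomial-time algorithm returning an order with $F_\varphi(\sigma)\leq C\opt_\varphi(G)$.
The function $\varphi$ is \emph{log-concave} if $\varphi(z)^2\geq\varphi(z-1)\varphi(z+1)$ for all $z\geq1$.

\section{Left-degrees in smallest-last orders}\label{sec:greedy}
Let $\sigma$ be a smallest-last order of $G$, with ties broken arbitrarily.
Let $\pi$ be any order, and write $k_v=\ld_\pi(v)$.
For $t\in\Z_+$, put
\[
N_t=\bigl|\{v:\ld_\sigma(v)\geq t\}\bigr|,\qquad
H_t=\sum_{v\in V}[\ld_\sigma(v)-t]^+,\qquad
B_t=\sum_{v\in V}[2k_v-t]^+.
\]
Note that $H_t=\sum_{s>t}N_s$ and $H_0=|E|=B_0/2$.
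All our upper bounds follow from the next lemma.

\begin{lemma}\label{lem:count}
For every integer $t\geq1$, we have $H_t\leq B_t/2$ and $N_t\leq3B_t/t$.
\end{lemma}
\begin{proof}
We may assume that $N=N_t$ is positive.
Let $u_1,\dots,u_N$ be the vertices with $\ld_\sigma(u_i)\geq t$, listed in order of deletion, and put $d_i=\ld_\sigma(u_i)$.
Let $R_i$ be the set of vertices present just before $u_i$ is deleted, and let $R_{N+1}=\emptyset$.
Put $S_i=R_i\setminus R_{i+1}$, and let $w_i$ be the number of edges between $S_i$ and $R_{i+1}$.

The graph $G[R_i]$ has minimum degree $d_i$, so $2e(S_i)+w_i\geq d_i|S_i|$.
Moreover, $\sum_i(e(S_i)+w_i)=e(R_1)\leq\sum_{v\in R_1}k_v$.
Therefore
\begin{equation}\label{eq:count}
\sum_{i=1}^N\bigl((d_i-t)|S_i|+w_i\bigr)\leq2e(R_1)-t|R_1|\leq\sum_{v\in R_1}(2k_v-t)\leq B_t.
\end{equation}
The $i$th term on the left is at least $2(d_i-t)$.
This is clear if $|S_i|\geq2$, while $|S_i|=1$ implies $w_i=d_i$.
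Since $H_t=\sum_i(d_i-t)$, the first inequality follows.

For the second, let $x_i$ be the last vertex of $S_i$ in $\pi$.
It has at least $t-w_i$ edges inside $S_i$, and all of them count toward $k_{x_i}$.
Hence $t\leq2w_i+(2k_{x_i}-t)$.
The vertices $x_i$ are distinct, and~\eqref{eq:count} gives $\sum_iw_i\leq B_t$.
Summing over $i$ yields $tN\leq2B_t+B_t$.
\end{proof}

\begin{theorem}\label{thm:greedy}
Let $\varphi:\Z_+\to\R_+$ be non-decreasing and discrete convex, with $\varphi(2)>0$ and $\Gamma(\varphi)<\infty$.
Then every smallest-last order $\sigma$ satisfies $F_\varphi(\sigma)\leq13\,\Gamma(\varphi)\opt_\varphi(G)$.
\end{theorem}
\begin{proof}
Put $\bar\varphi(0)=\varphi(0)$ and $\bar\varphi(k)=\frac1{2k-1}\sum_{z=1}^{2k-1}\varphi(z)$ for $k\geq1$.
Then $\bar\varphi(k)\leq\Gamma(\varphi)\varphi(k)$ for every $k$, so it suffices to prove
\begin{equation}\label{eq:average}
F_\varphi(\sigma)\leq13\sum_{v\in V}\bar\varphi(k_v).
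\end{equation}
Let $\eta_t(z)=[z-t]^+$.
We have
\begin{equation}\label{eq:hinge}
\varphi=\varphi(0)+\sum_{t\geq0}a_t\eta_t,
\end{equation}
where $a_0=\varphi(1)-\varphi(0)\geq0$ and $a_t=\varphi(t-1)-2\varphi(t)+\varphi(t+1)\geq0$ for $t\geq1$.
Both sides of~\eqref{eq:average} are linear in $\varphi$.
For constants and for $\eta_0$, averaging changes nothing and all orders have the same cost.
It remains to consider $\eta_t$ with $t\geq1$.

Lemma~\ref{lem:count} gives
\[
H_t=N_{t+1}+\dots+N_{2t}+H_{2t}
\leq\sum_{v\in V}\Bigl(\frac3{t+1}\sum_{s=t+1}^{2t}[2k_v-s]^++\eta_t(k_v)\Bigr).
\]
Fix $k=k_v$.
Both terms in the parentheses vanish if $k=0$, so let $k\geq1$.
The second term is at most $\bar\eta_t(k)$ by convexity.
For the first, we use $(2k-1)\bar\eta_t(k)=\sum_{s>t}[2k-s]^+$.
If $k\leq t$, then $2k-1\leq2(t+1)$, so the first term is at most $6\bar\eta_t(k)$.
If $k>t$, then it is at most $3(2k-t-1)\leq12\bar\eta_t(k)$, because
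\[
\bar\eta_t(k)=\frac{(2k-t)(2k-t-1)}{2(2k-1)}\geq\frac{2k-t-1}4.
\]
Thus $H_t\leq13\sum_v\bar\eta_t(k_v)$, as required.
\end{proof}

\section{Approximability of general convex objectives}
We first state the classification.
We then prove a gap theorem for monotone networks, transfer it to vertex orders, and derive the lower bounds.

\subsection{A trichotomy and the approximation threshold}

\begin{theorem}\label{thm:trichotomy}
Let $\varphi:\Z_+\to\R_+$ be a fixed discrete convex function that is non-decreasing or satisfies $\inf\varphi>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is linear on the positive integers, then Problem~\ref{prob} is solvable in linear time.
\item If $\varphi$ is not linear on the positive integers and~\eqref{eq:doubling} holds for some $\kappa$, then the problem is APX-complete, and the smallest-last algorithm has a constant ratio.
\item If~\eqref{eq:doubling} holds for no $\kappa$, then the problem has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$, even on connected simple graphs.
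\end{enumerate}
\end{theorem}

The cases are disjoint, since the functions in~(i) satisfy~\eqref{eq:doubling} with $\kappa=3$.
Part~(i) and the APX-hardness in~(ii) are due to~\cite{BM}.
Let $\alpha(\varphi)$ denote the infimum of the numbers $C$ for which Problem~\ref{prob} has a $C$-approximation.

\begin{theorem}\label{thm:threshold}
Assume $\PneNP$.
There is an absolute constant $c_0>0$ such that every non-decreasing $\varphi$ in case~(ii) satisfies
\[
c_0\,\frac{\Gamma(\varphi)}{\ln(2\Gamma(\varphi))}\leq\alpha(\varphi)\leq13\,\Gamma(\varphi).
\]
If $\varphi$ is also log-concave, then $\alpha(\varphi)\geq c_0\Gamma(\varphi)$.
\end{theorem}

\subsection{A gap theorem for monotone networks}
A \emph{network} $\cN$ is a finite set of nodes, where each node $g$ carries a non-constant monotone Boolean function $f_g$ of some other nodes.
Cyclic dependencies are allowed.
Given an order of the nodes, we call $g$ \emph{supported} if $f_g$ is true when exactly the nodes preceding $g$ are true.
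Let $\tau(\cN)$ be the minimum number of unsupported nodes over all orders.
The network is \emph{binary} if each $f_g$ has the form $u\wedge v$ or $u\vee v$, where $u,v\neq g$ and possibly $u=v$.

\begin{theorem}\label{thm:network}
There is an absolute constant $\delta\in(0,1)$ such that, for every fixed $\varepsilon\in(0,\delta)$, it is NP-hard to distinguish binary networks with $\tau(\cN)\leq\varepsilon|\cN|$ from those with $\tau(\cN)\geq\delta|\cN|$.
\end{theorem}
\begin{proof}
We use two standard facts.
The first is a form of the PCP theorem~\cite{ALMSS,PY}.
There are constants $\Delta$ and $0<b<a<1$ such that, for simple graphs $J=(U,F)$ with all degrees in $\{1,\dots,\Delta\}$, it is NP-hard to distinguish independence number at least $a|U|$ from independence number at most $b|U|$.
The second is the existence of expanders~\cite{LPS}.
For every $\lambda>0$, there are an integer $q$ and arbitrarily large simple $q$-regular graphs in which all adjacency eigenvalues but the largest have absolute value at most $\lambda q$.

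Put
\[
\gamma=\frac{a-b}5,\qquad\theta=b+3\gamma,\qquad\xi=\frac\gamma{\Delta+1},\qquad\lambda=\gamma\sqrt\xi.
\]
These numbers, and the degree $q$ corresponding to $\lambda$, do not depend on $\varepsilon$.
Fix such an expander $Q$ on $[D]=\{1,\dots,D\}$, where $D\geq\max\{2/\gamma,1/(4\gamma^2\varepsilon)\}$.

For $A\subseteq[D]$, let $p_A(i)$ be the fraction of the neighbors of $i$ in $Q$ that lie in $A$.
The eigenvalue bound gives
\[
\sum_{i=1}^D\Bigl(p_A(i)-\frac{|A|}D\Bigr)^2\leq\lambda^2|A|\Bigl(1-\frac{|A|}D\Bigr)\leq\gamma^2\xi\,(D-|A|).
\]
Thus $p_A(i)$ differs from $|A|/D$ by at least $\gamma$ for at most $\xi(D-|A|)$ indices $i$.
Since $\xi<1$, we obtain two properties.
\begin{enumerate}[label=(E\arabic*)]
\item If $|A|\leq(\theta-\gamma)D$, then $p_A(i)\geq\theta$ for at most $\xi D$ indices $i$.
\item If $(\theta+\gamma)D\leq|A|<D$, then $p_A(i)\geq\theta$ for some $i\notin A$.
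\end{enumerate}

We first construct a network $\cN_0$ that is not binary.
We call the elements of $U^D$ \emph{points}.
A point $y$ is an \emph{$i$-neighbor} of $x$ if $x_iy_i\in F$ and the two points agree in all other coordinates.
The nodes of $\cN_0$ are the pairs $(x,i)\in U^D\times[D]$.
The function at $(x,i)$ is true if and only if at least one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item At least $\theta q$ of the nodes $(x,i')$ with $ii'\in E(Q)$ are true.
\item The node $(y,i')$ is true for every $i$-neighbor $y$ of $x$ and every $i'$ with $ii'\in E(Q)$.
\end{enumerate}
Each function is monotone and non-constant, and it depends on at most $(\Delta+1)q$ other nodes.
Since $D$ is fixed, the construction takes polynomial time.

\begin{claim}\label{cl:yes}
If $J$ has an independent set $I$ with $|I|\geq a|U|$, then $\tau(\cN_0)\leq\varepsilon|\cN_0|$.
\end{claim}
\begin{proof}
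Let $s(x)=|\{i:x_i\in I\}|$.
Order the points by non-decreasing $s(x)$, and list the nodes of each point consecutively.
Consider a point with $s(x)\geq(a-\gamma)D=(\theta+\gamma)D$.
List first its nodes $(x,i)$ with $x_i\in I$.
They are supported by~(B), since every $i$-neighbor $y$ has $s(y)=s(x)-1$.
By~(E2), its remaining nodes can be appended one at a time so that each is supported by~(A).

For a uniformly random point, $s(x)$ has mean at least $aD$ and variance at most $D/4$.
By Chebyshev's inequality, the fraction of points with $s(x)<(a-\gamma)D$ is at most $1/(4\gamma^2D)\leq\varepsilon$.
Only these points can have unsupported nodes.
\end{proof}

\begin{claim}\label{cl:no}
If $J$ has independence number at most $b|U|$, then $\tau(\cN_0)\geq\frac\gamma2|\cN_0|$.
\end{claim}
\begin{proof}
Fix an order of the nodes, and put $h=\lfloor(b+2\gamma)D\rfloor$.
Call the first $h$ nodes of each point $x$ \emph{early}, and let $A_x\subseteq[D]$ be the set of their indices.
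Order the points by the positions of their last early nodes.

Call $(x,i)$ \emph{maximal} if all $i$-neighbors of $x$ precede $x$ in this order of the points.
Fix $i$ and all coordinates other than $x_i$.
The values of $x_i$ for which $(x,i)$ is maximal then form an independent set in $J$.
Hence at most $b|\cN_0|$ nodes are maximal.
Call $(x,i)$ \emph{exceptional} if $p_{A_x}(i)\geq\theta$.
By~(E1), at most $\xi|\cN_0|$ nodes are exceptional.

Let $(x,i)$ be early and supported, but not maximal.
If it is supported by~(A), then it is exceptional, because all nodes of $x$ preceding it are early.
Suppose that it is supported by~(B), and let $y$ be an $i$-neighbor that follows $x$.
Every node $(y,i')$ with $ii'\in E(Q)$ precedes $(x,i)$, and therefore precedes the last early node of $y$.
Thus $p_{A_y}(i)=1$, so $(y,i)$ is exceptional.

Each exceptional node accounts in this way for at most $\Delta+1$ nodes.
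Consequently, at most $(b+(\Delta+1)\xi)|\cN_0|=(b+\gamma)|\cN_0|$ early nodes are supported.
The number of early nodes is $\frac hD|\cN_0|\geq(b+\frac32\gamma)|\cN_0|$, which proves the claim.
\end{proof}

It remains to make the network binary.
Write each $f_g$ as a formula with at least one and at most $\beta$ binary AND and OR gates, where $\beta$ depends only on $\Delta$ and $q$.
Let $\cN$ consist of all these gates, with the output gate of the formula for $f_g$ identified with $g$.
Then $|\cN_0|\leq|\cN|\leq\beta|\cN_0|$.
We show that $\tau(\cN)=\tau(\cN_0)$.

Given an order of $\cN_0$, evaluate the formula of each $g$ with exactly the nodes preceding $g$ set to true.
Insert its true non-output gates immediately before $g$, and put its false non-output gates at the very end, in both cases in bottom-up order.
All non-output gates are then supported, and every supported node of $\cN_0$ remains supported.

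Conversely, restrict an order of $\cN$ to $\cN_0$, and evaluate the formulas in the same way.
Suppose that all gates in the formula of $g$ are supported.
By bottom-up induction, each of them that is placed no later than $g$ evaluates to true.
In particular, $g$ is supported in $\cN_0$.
Hence every unsupported node of $\cN_0$ has an unsupported gate in its own formula.

The theorem now follows from Claims~\ref{cl:yes} and~\ref{cl:no} with $\delta=\gamma/(2\beta)$.
\end{proof}

\subsection{From networks to vertex orders}
The next theorem does not involve $\varphi$.
It separates left-degree $k$ from any left-degree up to $2k-1$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\mu\in(0,1)$ with the following property.
Fix integers $1\leq j<k$ and a sufficiently small $\varepsilon>0$.
Call an $n$-vertex graph \emph{good} if it has a $2k$-bounded order with at most $\varepsilon n$ left-degrees greater than $k$.
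\begin{enumerate}[label=(\alph*)]
\item Among connected multigraphs, it is NP-hard to distinguish good graphs from those in which every order has at least $\mu\frac jk\,n$ vertices of left-degree at least $2k-j$.
For $(k,j)=(2,1)$, the graphs can be chosen simple.
\item If $j\leq k/2$, then among connected simple graphs it is NP-hard to distinguish good graphs from those in which every order has at least $\mu(\frac jk)^2n$ vertices of left-degree at least $2k-3j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cN$ be an instance of Theorem~\ref{thm:network} with $\varepsilon/2$ in place of $\varepsilon$, and put $m=|\cN|$ and $\tau=\tau(\cN)$.
Give a node $g$ the single \emph{clause} $(u,v)$ if $f_g=u\vee v$, and the two clauses $(u,u)$ and $(v,v)$ if $f_g=u\wedge v$.
Thus $g$ is supported if and only if each of its clauses contains an earlier node.

\medskip
(a) Put $K=2k-j$ and $r=\lceil K/j\rceil\leq2k/j$.
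For each node $g$, create a set $Z_g$ of vertices called \emph{ports}: one for each occurrence of $g$ in a clause, and one spare.
There are at most $5m$ ports.

For each clause $c$ of $g$, join the ports of the two occurrences in $c$ by a path whose set $P_c$ of inner vertices has size $r|Z_g|$.
These two \emph{end ports} do not belong to $Z_g$.
Give every edge of the path multiplicity $k-j$.
Assign $r$ vertices of $P_c$ to each port in $Z_g$, and join each vertex of $P_c$ to its assigned port by $j$ parallel edges.

Every inner vertex has degree $2(k-j)+j=K$.
A port in $Z_g$ has $rj\geq K$ edges to $P_c$ for each clause $c$ of $g$, and it has at most $k-j$ other edges.
The number of vertices lies between $m$ and $5m(1+2r)\leq25mk/j$.

Take an order of $\cN$ with $\tau$ unsupported nodes, and process the nodes in this order.
For each clause $c$ of the current node $g$, delete $P_c$ from one end of the path to the other.
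If $c$ contains an earlier node, start at its end, whose port is already gone.
An inner vertex that has lost a neighbor on the path has degree at most $K-(k-j)=k$.
Then delete the ports in $Z_g$, which now have degree at most $k-j$.
A degree greater than $k$ occurs only at the first vertex of a path whose clause contains no earlier node, and this degree is $K$.
There are at most $2\tau$ such vertices.
Hence the graph is good if $\tau\leq\varepsilon m/2$.

Conversely, consider any deletion sequence.
Order the nodes $g$ by the time of the first deletion from $Z_g$.
Let $g$ be unsupported, and let $c$ be a clause of $g$ containing no earlier node.
When the first vertex of $Z_g\cup P_c$ is deleted, both end ports of the path are still present.
This vertex therefore has degree at least $K$.
The sets $Z_g\cup P_c$ are disjoint for distinct $g$, so at least $\tau$ vertices have left-degree at least $K$.
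If $\tau\geq\delta m$, they form a fraction at least $\delta j/(25k)$ of all vertices.

For $(k,j)=(2,1)$, all multiplicities are $1$, so the graph is simple.

\medskip
(b) Use the same paths and assignments with $r=2\lceil(k-j)/j\rceil$, so that $2\leq r\leq2k/j$.
Replace each port and each inner vertex by an independent set of size $k-j$.
The symbols $Z_g$ and $P_c$ now denote the corresponding unions.
Join consecutive sets on each path by complete bipartite graphs.
Since $j\leq k-j$, each port has a list of $r$ subsets of size $j$, with repetitions allowed, that covers each of its vertices at least twice.
For every clause $c$ of $g$ and every port in $Z_g$, match the $r$ assigned inner sets with these subsets, and join each matched pair completely.

The graph is simple, and its number of vertices lies between $(k-j)m$ and $25mk^2/j$.
Every inner vertex has degree $K$ and has neighbors in at most one end port.
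A vertex in $Z_g$ has at least $2(k-j)$ neighbors in $P_c$ for each clause $c$ of $g$, and at most $k-j$ other neighbors.
The deletion sequence from~(a), applied to whole sets, gives a $K$-bounded order with at most $2(k-j)\tau$ left-degrees greater than $k$.
So the graph is again good if $\tau\leq\varepsilon m/2$.

Conversely, given any deletion sequence, order the nodes $g$ by the time of the $j$th deletion from $Z_g$.
Let $g$ be unsupported, and choose $c$ as before.
Consider any of the first $j$ vertices deleted from $Z_g\cup P_c$.
Just before its deletion, fewer than $j$ vertices of $Z_g\cup P_c$ are gone, and fewer than $j$ vertices of either end port are gone.
Its degree is thus at least $K-2j$ if it lies in $P_c$, and at least $2(k-j)-j$ if it lies in $Z_g$.
Both bounds equal $2k-3j$.
We obtain at least $j\tau$ such vertices, which is a fraction at least $\delta j^2/(25k^2)$ if $\tau\geq\delta m$.

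\medskip
Finally, in both constructions, link consecutive components through new vertices of degree $2$.
This makes the graph connected and at most doubles the number of vertices.
Deleting the new vertices first gives them left-degree $2\leq k$, so a good graph stays good.
In an arbitrary order, the new vertices can only increase the left-degrees of the old ones.
The theorem follows with $\mu=\delta/50$.
\end{proof}

\begin{corollary}\label{cor:growth}
Assume $\PneNP$, and let $\varphi:\Z_+\to\R_+$ be non-decreasing.
If Problem~\ref{prob} has a $C$-approximation on multigraphs, then
\begin{equation}\label{eq:multi}
C\varphi(k)\geq\mu\,\frac jk\,\varphi(2k-j)\qquad\text{for }1\leq j\leq k.
\end{equation}
If it has a $C$-approximation on connected simple graphs, then
\begin{equation}\label{eq:simple}
C\varphi(2)\geq\frac\mu2\,\varphi(3)
\qquad\text{and}\qquad
C\varphi(k)\geq\mu\Bigl(\frac jk\Bigr)^2\varphi(2k-3j)\quad\text{for }1\leq j\leq\frac k2.
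\end{equation}
\end{corollary}
\begin{proof}
The case $j=k$ of~\eqref{eq:multi} is trivial.
Suppose that~\eqref{eq:multi} fails for some $j<k$, and choose a small $\varepsilon>0$ with $C(\varphi(k)+\varepsilon\varphi(2k))<\mu\frac jk\varphi(2k-j)$.
A good graph has optimum at most $n(\varphi(k)+\varepsilon\varphi(2k))$.
On such a graph, the algorithm returns an order with fewer than $\mu\frac jkn$ vertices of left-degree at least $2k-j$.
Counting these vertices decides the problem in Theorem~\ref{thm:gap}(a), a contradiction.
The same argument for the two families of simple graphs gives~\eqref{eq:simple}.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
By~\cite[Theorem~3.2]{BM}, we only need the approximation guarantee in~(ii) and the hardness in~(iii).
If $\inf\varphi>0$, then $\psi(z)=\inf_{y\geq z}\varphi(y)$ is non-decreasing and discrete convex, and
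$\psi\leq\varphi\leq\frac{\varphi(0)}{\inf\varphi}\psi$.
Replacing $\varphi$ by $\psi$ changes approximation ratios and the constant in~\eqref{eq:doubling} by bounded factors.
We may therefore assume that $\varphi$ is non-decreasing.
In cases~(ii) and~(iii), it is not identically zero.

In case~(ii), we have $\varphi(2)>0$, since otherwise~\eqref{eq:doubling} would force $\varphi$ to vanish everywhere.
Monotonicity gives $\Gamma(\varphi)\leq\kappa$, and Theorem~\ref{thm:greedy} applies.

For~(iii), assume $\PneNP$ and suppose that there is a $C$-approximation on connected simple graphs.
We derive~\eqref{eq:doubling}.

Suppose first that $\varphi(2)=0$.
Let $s+2$ be the largest zero of $\varphi$, and put $\widetilde\varphi(z)=\varphi(z+s)$.
For a simple graph $G$, let $G_s$ arise by adding $s$ vertices adjacent to each other and to all vertices of $G$.
By~\cite[Lemma~3.7]{BM}, moving the new vertices to the front of an order of $G_s$ does not increase its $\varphi$-sum.
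Once they are there, they contribute $0$, and the rest contributes the $\widetilde\varphi$-sum of the induced order of $G$.
Running the algorithm on $G_s$ thus gives a $C$-approximation for $\widetilde\varphi$.
This contradicts the first inequality in~\eqref{eq:simple}, because $\widetilde\varphi(2)=0<\widetilde\varphi(3)$.

Hence $\varphi(2)>0$.
For $k\geq6$, apply~\eqref{eq:simple} with $j=\lfloor k/6\rfloor\geq k/11$.
This gives $\varphi(\lceil3k/2\rceil)\leq\frac{121C}\mu\varphi(k)$.
Two applications bound $\varphi(2k)/\varphi(k)$ uniformly for $k\geq6$.
The four ratios with $2\leq k\leq5$ are finite, so~\eqref{eq:doubling} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The upper bound is Theorem~\ref{thm:greedy}.
Suppose that there is a $C$-approximation, and put $M=C/\mu\geq1$.
Fix $k\geq2$, and let $g(j)=\varphi(2k-j)/\varphi(k)$ for $1\leq j\leq k$.
By~\eqref{eq:multi} and monotonicity,
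\[
g(j)\leq\frac{Mk}j
\qquad\text{and}\qquad
\frac{\bar\varphi(k)}{\varphi(k)}\leq\frac1k\sum_{j=1}^kg(j).
\]
Taking $j=\lfloor k/2\rfloor\geq k/3$ shows that $\varphi(\lceil3k/2\rceil)\leq3M\varphi(k)$.
This holds for every $k\geq2$, and applying it twice gives $g(j)\leq\varphi(2k)/\varphi(k)\leq9M^2$.
Therefore
\[
\frac1k\sum_{j=1}^kg(j)\leq\int_0^1\min\Bigl\{\frac Mx,\,9M^2\Bigr\}\,dx=M(1+\ln(9M)).
\]
Thus $\Gamma(\varphi)\leq M(1+\ln(9M))$.
It follows that $M\geq\Gamma(\varphi)/(1+\ln(9\Gamma(\varphi)))$, which is the general lower bound.

Now let $\varphi$ be log-concave.
Then $g$ is positive, non-increasing and log-concave.
Let $h$ be the largest index with $g(h)\geq g(1)/2$.
Whenever $j+h\leq k$, log-concavity gives $g(j+h)/g(j)\leq g(1+h)/g(1)<\frac12$.
Hence
\[
\sum_{j=1}^kg(j)\leq2h\,g(1)\leq4h\,g(h)\leq4Mk,
\]
and so $\Gamma(\varphi)\leq4C/\mu$.
\end{proof}

\section{Power objectives}
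For $\varphi(z)=z^p$, Lemma~\ref{lem:count} gives better constants than Theorem~\ref{thm:greedy}.
We first determine the order of the best ratio and then bound the worst case of the smallest-last algorithm from below.

\subsection{The approximation threshold for a fixed exponent}

\begin{theorem}\label{thm:power}
Let $p\geq2$ be a fixed integer.
On every loop-free multigraph, every smallest-last order approximates the minimum $p$-power sum of left-degrees within
\[
\min\Bigl\{2^{p-1},\ \frac{3\cdot2^p}{p-1}\Bigr\}.
\]
If $\PneNP$, then every $C$-approximation has $C\geq c_02^p/p$, where $c_0>0$ is an absolute constant.
If the input is restricted to connected simple graphs, then $C\geq c_02^p/p^2$.
\end{theorem}
\begin{proof}
Let $\varphi(z)=z^p$, and use the notation of Section~\ref{sec:greedy} with an optimal order $\pi$.
By~\eqref{eq:hinge} and the first part of Lemma~\ref{lem:count},
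\[
F_\varphi(\sigma)=\sum_{t\geq0}a_tH_t\leq\frac12\sum_{t\geq0}a_tB_t=\frac12\sum_{v\in V}(2k_v)^p=2^{p-1}\opt_\varphi(G).
\]
Since $[2k-x]^+/x$ is non-increasing in $x>0$, the second part of the lemma gives
\begin{align*}
F_\varphi(\sigma)&=\sum_{t\geq1}N_t\int_{t-1}^tpx^{p-1}\,dx\\
&\leq3\sum_{v\in V}\int_0^{2k_v}px^{p-2}(2k_v-x)\,dx
=\frac{3\cdot2^p}{p-1}\opt_\varphi(G).
\end{align*}
For the lower bounds, note that $(2-\frac1p)^p\geq2^{p-1}$ by Bernoulli's inequality.
Now~\eqref{eq:multi} with $(k,j)=(p,1)$ gives $C\geq\mu2^{p-1}/p$.
Likewise,~\eqref{eq:simple} with $(k,j)=(3p,1)$ gives $C\geq\mu2^{p-1}/(9p^2)$.
\end{proof}

In particular, for each $\varepsilon>0$, the ratio $(2-\varepsilon)^p$ is unattainable on simple graphs for every sufficiently large fixed $p$, unless $\mathrm P=\mathrm{NP}$.
The degrees in our instances grow with $p$, whereas the $2^{p^{1-\varepsilon}}$ bound of~\cite{BM} holds for maximum degree $18$.

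\subsection{The worst case of the smallest-last algorithm}
As in~\cite{BM}, the worst case is taken over graphs and over all ways of breaking ties.

\begin{theorem}\label{thm:greedyLower}
For every integer $p\geq2$, the worst-case ratio of the smallest-last algorithm for the $p$-power sum on simple graphs is at least $2^p/(p+1)$.
For $p=2$, it therefore lies between $\frac43$ and $2$.
\end{theorem}
\begin{proof}
For $L\geq7$, let $G_{L,k}$ have vertex set $\Z_L\times[k]$.
Its edges are $(i,a)(i+1,b)$ for all $i,a,b$, and $(i,a)(i+2,a)$ for all $i,a$.
This graph is simple and $(2k+2)$-regular.

We claim that the algorithm may begin by deleting $(1,k),(2,k),\dots,(L,k)$.
By regularity, it suffices to check that each of these vertices has, at its turn, lost the largest number of neighbors.
This is clear for the first two.
For $i\geq3$, the vertex $(i,k)$ has lost at least two neighbors, while a vertex outside $\Z_L\times\{k\}$ has lost at most two.
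The vertices $(i,k),\dots,(L,k)$ induce the square of a path, in which the end $(i,k)$ has minimum degree.
So it has also lost the most neighbors among them.

For $3\leq i\leq L-2$, the vertex $(i,k)$ is deleted at degree $2k$.
The remaining graph is $G_{L,k-1}$, so repeating the argument gives a smallest-last order of cost at least
\[
(L-4)\sum_{r=1}^k(2r)^p\geq(L-4)\,\frac{2^pk^{p+1}}{p+1}.
\]
On the other hand, order the vertices by their first coordinate $i\in\{1,\dots,L\}$.
All but $4k$ vertices then have left-degree $k+1$, so the optimum is at most $Lk(k+1)^p+4k(2k+2)^p$.
Letting $L\to\infty$ and then $k\to\infty$ proves the theorem.
\end{proof}

\section{Concluding remarks and open questions}
Assuming $\PneNP$, the approximation threshold of Problem~\ref{prob} is now known up to an absolute constant for every non-decreasing log-concave convex function, and one linear-time order attains it for all of them.
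Three gaps remain.

First, Theorem~\ref{thm:trichotomy} does not cover functions that have infimum $0$ and are not non-decreasing, such as $|z-2|$ or $1/(z+1)$.
For these functions we have no classification beyond the dichotomy of~\cite{BM}.

Second, without log-concavity, the bounds in Theorem~\ref{thm:threshold} differ by a factor of order $\log(2\Gamma)$.
We do not know which bound is closer to the truth.

Third, the tight lower bound for powers uses parallel edges.
On simple graphs, the threshold lies between $\Omega(2^p/p^2)$ and $O(2^p/p)$.
By Theorem~\ref{thm:greedyLower}, improving the order of the upper bound would require more than the smallest-last algorithm with arbitrary tie-breaking.

\end{document}
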